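\documentclass[leqno,11pt,a4paper]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\EE{\mathbb{E}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\SS{\mathbb{S}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cR{\mathcal{R}}
\def\Me{\mathsf{M}_{\rm e}(\rho,R)}
\def\dint{\textup{d}}
\def\eps{\varepsilon}

\begin{document}

\title{\bfseries An elementary proof of stability for area measures of zonoids
and for processes of flats}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hug, Th\"ale and Weil proved that the generating measure of a zonoid depends
H\"older continuously on each of its area measures of positive order, and deduced
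stability estimates for intersection and proximity processes of flats. A short,
self-contained proof of these results is given, with larger exponents. It works
directly with the generating measures and rests on the binomial series for
$\sqrt{1-t^2}$, the spectral theorem for matrices and the Cauchy--Schwarz
inequality. Neither stability results for convex bodies nor spherical harmonics
are needed.
\end{abstract}

\section{Introduction}

The purpose of this note is to give a simple proof of the stability theorem of Hug,
Th\"ale and Weil \cite[Theorem 3.2]{HTW}. An even measure $\mu$ on the unit sphere
of $\RR^n$ generates a zonoid $Z_\mu$, with area measures $S_m(Z_\mu,\,\cdot\,)$,
$m\in\{1,\ldots,n-1\}$. The theorem states that
\begin{equation}\label{eq:intro}
d_{BL}(\mu,\nu)\le c\,d_{BL}\big(S_m(Z_\mu,\,\cdot\,),S_m(Z_\nu,\,\cdot\,)\big)^{\beta}
\qquad\text{with}\quad \beta=\frac{1}{2^{m-1}(n+1)(n+4)}\,,
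\end{equation}
uniformly over measures that are bounded and stay away from degeneracy. Here $d_{BL}$
is the bounded Lipschitz distance. In stochastic geometry, $\mu$ encodes the intensity
and the directional distribution of a weakly stationary process of hyperplanes or
lines. Then \eqref{eq:intro} shows that these data can be recovered stably from an
intersection process of the hyperplanes, or from the proximity process of the lines,
which consists of their short common perpendiculars \cite[Theorems 4.6 and 5.9]{HTW}.
We refer to \cite[Sections 4.4 and 4.6]{SW} and \cite{Schneider99} for the background.

The proof in \cite{HTW} passes through the Hausdorff distance of $Z_\mu$ and $Z_\nu$
and combines two substantial results. The first is Schneider's stability version of the
Aleksandrov--Fenchel--Jessen theorem, see \cite{Schneider89} and
\cite[Theorem 8.5.4]{Schneider}. It relies on the Aleksandrov--Fenchel inequality, an
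expansion in spherical harmonics and a comparison of the $L^2$-distance with the
Hausdorff distance. The second is the stability theorem of Hug and Schneider
\cite[Theorem 5.1]{HS} for inverse integral transforms, applied with the bounds on the
multipliers of the cosine transform from \cite{BoLi}. We are not aware of a proof of
\eqref{eq:intro} that avoids this route. For $m=n-1$, the first step is available with
better exponents, see \cite{HS} and the recent sharp result of B\"or\"oczky, Machado
and Ramos \cite{BMR}.

\medskip

In this note, the zonoid is never reconstructed and the cosine transform is never
inverted. Instead, we follow the polynomials $p_k(t)=k!\,V_k(Z_{(1-t)\mu+t\nu})$,
$t\in[0,1]$, where $V_k$ is the $k$th intrinsic volume. If the $m$th area measures are
close, then $p_{m+1}$ is almost constant. A quadratic inequality passes this property
from $p_k$ to $p_{k-1}$. Finally, $p_1$ and $p_2$ control $\mu-\nu$ directly, because
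all coefficients in the series
\[
1-\sqrt{1-\langle u,v\rangle^2}=\tfrac12\langle u,v\rangle^2+\tfrac18\langle u,v\rangle^4+\cdots
\]
are positive and the kernels $\langle u,v\rangle^{2j}$ are positive semidefinite and
concentrate at $u=\pm v$. The same series starts the induction that proves the
quadratic inequality. From convex geometry we take only the classical formula for the
area measures of a zonoid. We obtain \eqref{eq:intro} with the larger exponent
\begin{equation}\label{eq:beta}
\beta(m,n):=\frac{1}{2^{m-1}(n+2)}\,.
\end{equation}
This is not claimed to be optimal. For $m=n-1$ and large $n$, the results of
\cite{HS,BMR} lead to a better one.

Several of the ingredients are known. The quadratic inequality (Lemma \ref{lem:quad})
is a special case of the Aleksandrov--Fenchel inequality and, for discrete measures, of
\cite[Corollary 1.8]{ALOV}. Our proof of it follows the pattern of \cite{ALOV}. Its
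induction step is the argument of Shenfeld and van Handel \cite{SvH}, known for
simplicial complexes as Oppenheim's descent of spectral gaps \cite{Opp}. The idea of
lowering the order one step at a time, at the price of a square root, is due to
Schneider \cite{Schneider89}. Power series with positive coefficients as a source of
positive definite kernels go back to Schoenberg \cite{Schoenberg}, and Euclidean
relatives of Lemma \ref{lem:energy} appear in \cite{MD,VG}. Our contribution is the
observation that, on the level of generating measures, these tools give a complete
proof in about two pages.

Section \ref{sec:prelim} collects notation and a few identities. The theorem is proved
in Section \ref{sec:stab}. The estimates for intersection and proximity processes are
derived in Sections \ref{sec:int} and \ref{sec:prox}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{General notation.}
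Let $n\ge2$. We write $x|U$ for the orthogonal projection of $x\in\RR^n$ to a subspace
$U$, $\kappa_j$ for the volume of the $j$-dimensional unit ball, $\cH^j$ for the
$j$-dimensional Hausdorff measure and $\sigma$ for the uniform probability measure on
$\SS^{n-1}$. Measures and signed measures on spheres and Grassmannians are finite Borel
measures, and integrals without a domain extend over $\SS^{n-1}$. For
$0<\rho\le R<\infty$, let $\Me$ be the convex set of even measures $\mu$ on $\SS^{n-1}$
with
\[
\mu(\SS^{n-1})\le R\qquad\text{and}\qquad
\int|\langle u,v\rangle|\,\mu(\dint v)\ge\rho\quad\text{for all }u\in\SS^{n-1}.
\]
The letter $c$ denotes positive constants that may change from place to place. These
constants, and those implied by $O(\,\cdot\,)$, depend only on $n$, $\rho$ and $R$.

\paragraph{Distances of measures.}
For a real function $f$ on a compact metric space $(S,\varrho)$, let $\|f\|_{BL}$ be
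the sum of its supremum norm and its Lipschitz constant. The \textit{bounded Lipschitz
distance} $d_{BL}(\mu,\nu)$ of two measures on $S$ is the supremum of
$|\int_S f\,\dint(\mu-\nu)|$ over $\|f\|_{BL}\le1$. The \textit{Prohorov distance}
$d_P(\mu,\nu)$ is the infimum of all $s>0$ such that $\mu(A)\le\nu(A^s)+s$ and
$\nu(A)\le\mu(A^s)+s$ for all Borel sets $A$, where $A^s$ is the open
$s$-neighbourhood of $A$. If both total masses are at most $M$, then
\begin{equation}\label{eq:compare}
d_P\le(1+\sqrt{2M})\sqrt{d_{BL}}\qquad\text{and}\qquad d_{BL}\le(M+3)\,d_P\,.
\end{equation}
This is standard (cf.\ \cite[Chapter 11]{Dudley}). For the first inequality, test with
$(s-\varrho(\,\cdot\,,A))_+$, where $s=\sqrt{d_{BL}}\le\sqrt{2M}$, to get
$\mu(A)\le\nu(A^s)+(1+s)s$. For the second, take $s>d_P$ and $\|f\|_{BL}\le1$,
integrate $\mu(f+1>t)\le\nu(f+1+s>t)+s$ over $t\in[0,2]$, and use $\nu(S)\le\mu(S)+s$.

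The sphere carries the Euclidean or the geodesic metric. On the Grassmannian $G(n,k)$
of $k$-dimensional linear subspaces, the distance $\Delta(U,U')$ is the smallest
Frobenius norm of $\vartheta-I$ over all orthogonal maps $\vartheta$ with
$\vartheta U=U'$.\footnote{This is the metric intended in \cite{HTW}. The square root in
the definition of the norm is missing in the arXiv version.}

\paragraph{Integrated determinants.}
Let $\nabla_k(u_1,\ldots,u_k)$ be the $k$-volume of the parallelepiped with edges
$u_1,\ldots,u_k\in\RR^n$. For $1\le k\le n$ and signed measures
$\alpha_1,\ldots,\alpha_k$ on $\SS^{n-1}$, put
\[
D(\alpha_1,\ldots,\alpha_k):=\int\cdots\int\nabla_k(u_1,\ldots,u_k)\,
\alpha_1(\dint u_1)\ldots\alpha_k(\dint u_k)\,.
\]
This form is symmetric and multilinear. We write $\lambda[j]$ for an argument $\lambda$
repeated $j$ times. Since volume is base times height,
\begin{equation}\label{eq:height}
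\nabla_k(x,u_1,\ldots,u_{k-1})=\nabla_{k-1}(u_1,\ldots,u_{k-1})\,\|x|U\|\,,\qquad
U=u_1^\perp\cap\ldots\cap u_{k-1}^\perp\,,
\end{equation}
for $2\le k\le n$. We have $|\langle x,e\rangle|\le\|x|U\|\le1$ for unit vectors $x$
and $e\in U$. Hence, by induction on $k$,
\begin{equation}\label{eq:bounds}
\rho^k\le D(\lambda[k])\le R^k\qquad\text{for }\lambda\in\Me\,.
\end{equation}
Integrating \eqref{eq:height} with respect to $\sigma(\dint x)$, we also get
\begin{equation}\label{eq:sigma}
D(\sigma,\alpha_1,\ldots,\alpha_{k-1})=a_k\,D(\alpha_1,\ldots,\alpha_{k-1})\,,
\end{equation}
where $a_k>0$ depends only on $n$ and $k$.

\paragraph{The binomial series.}
For unit vectors $u,v$ we have, with uniform convergence,
\[
\nabla_2(u,v)=\sqrt{1-\langle u,v\rangle^2}=1-\sum_{j\ge1}w_j\langle u,v\rangle^{2j}\,,
\qquad w_j=\Big|\binom{1/2}{j}\Big|\ge c\,j^{-3/2}\,.
\]
The bilinear form
$\langle\alpha,\alpha'\rangle_j:=\iint\langle u,v\rangle^{2j}\,\alpha(\dint u)\,\alpha'(\dint v)$
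is positive semidefinite, being the scalar product of the tensors
$\int u^{\otimes2j}\,\alpha(\dint u)$ and $\int v^{\otimes2j}\,\alpha'(\dint v)$. Thus
every signed measure $\tau$ on $\SS^{n-1}$ satisfies
\begin{equation}\label{eq:energy}
\cE(\tau):=\tau(\SS^{n-1})^2-D(\tau,\tau)=\sum_{j\ge1}w_j\langle\tau,\tau\rangle_j\ge0\,.
\end{equation}

\paragraph{Area measures of zonoids.}
For an even measure $\mu$ on $\SS^{n-1}$, the zonoid $Z_\mu$ has support function
$\frac12\int|\langle\,\cdot\,,v\rangle|\,\mu(\dint v)$. For $m\in\{1,\ldots,n-1\}$, let
$\mu_{(m)}$ be the measure on $G(n,n-m)$ obtained as the image of
$\frac1{m!}\nabla_m\,\dint\mu^{\otimes m}$ under
$(u_1,\ldots,u_m)\mapsto u_1^\perp\cap\ldots\cap u_m^\perp$. The $m$th area measure of
$Z_\mu$ is given by the classical formula
\begin{equation}\label{eq:area}
S_m(Z_\mu,C)=\binom{n-1}{m}^{-1}\int_{G(n,n-m)}\cH^{n-m-1}(C\cap U)\,\mu_{(m)}(\dint U)
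\end{equation}
for Borel sets $C\subset\SS^{n-1}$, see \cite[Sections 4.2 and 5.3]{Schneider}. (For a
sum of segments in general position, the $m$-faces parallel to $m$ given segments are
translates of their sum, and the normal cones of these faces tile the orthogonal
complement $U$. The general case follows by weak continuity.) The integral of
$|\langle x,\,\cdot\,\rangle|$ over the unit sphere of $U$ is
$2\kappa_{n-m-1}\|x|U\|$. Therefore \eqref{eq:height} and \eqref{eq:area} give, for
$x\in\SS^{n-1}$,
\begin{equation}\label{eq:data}
\frac{1}{m!}\,D(\delta_x,\mu[m])=\int_{G(n,n-m)}\|x|U\|\,\mu_{(m)}(\dint U)
=\frac{\binom{n-1}{m}}{2\kappa_{n-m-1}}\int|\langle x,v\rangle|\,S_m(Z_\mu,\dint v)\,.
\end{equation}

\paragraph{Processes of flats.}
A point process $X$ of $k$-dimensional affine subspaces is \textit{weakly stationary}
if its intensity measure $\Theta$ is locally finite and translation invariant. If
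$\Theta\ne0$, then
\begin{equation}\label{eq:Theta}
\Theta=\gamma\int_{G(n,k)}\int_{L^\perp}\delta_{L+z}\,\dint z\,\QQ(\dint L)
\end{equation}
with a unique \textit{intensity} $\gamma>0$ and a unique probability measure $\QQ$, the
\textit{directional distribution} \cite[Theorem 4.4.1]{SW}. For lines and hyperplanes,
we view $\QQ$ as an even measure on $\SS^{n-1}$ by means of direction vectors and
normal vectors, respectively. The process is \textit{of type $(S_r)$} if the ordered
$r$-tuples of distinct flats of $X$ have intensity measure $\Theta^{\otimes r}$.
Poisson processes have this property for every $r$.

\section{A stability result}\label{sec:stab}

We begin with two consequences of \eqref{eq:energy}. The first is the quadratic
inequality mentioned in the introduction.

\begin{lemma}\label{lem:quad}
Let $2\le k\le n$, let $\lambda$ be a measure and $\tau$ a signed measure on
$\SS^{n-1}$. Then
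\[
D(\lambda[k])\,D(\tau,\tau,\lambda[k-2])\le D(\tau,\lambda[k-1])^2\,.
\]
\end{lemma}

\begin{proof}
We use induction on $k$. Since $\nabla_k$ is uniformly continuous, we may assume by
approximation that the support $F$ of $\lambda$ is a finite set of at least $k$ points,
any $k$ of which are linearly independent, and that $\tau=g\lambda$ with $g:F\to\RR$.
Let $(\xi_1,\ldots,\xi_k)$ have the distribution
$\nabla_k\,\dint\lambda^{\otimes k}/D(\lambda[k])$, which is invariant under
permutations. The assertion says that $g(\xi_1)$ and $g(\xi_2)$ have non-positive
covariance.

The operator $Ag(x):=\EE[g(\xi_2)\mid\xi_1=x]$ fixes the constants and is self-adjoint
for the scalar product $\EE\,g(\xi_1)h(\xi_1)$ on $\RR^F$. By the spectral theorem, it
suffices to treat functions $g$ with
\[
\EE\,g(\xi_1)=0\,,\qquad\EE\,g(\xi_1)^2=1\,,\qquad Ag=\theta g\,.
\]
For these the covariance is $\theta$, and we have to show that $\theta\le0$.

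If $k=2$, choose $s\in\RR$ such that $\alpha:=(g+s)\lambda$ has total mass zero. Then
\eqref{eq:energy} gives $0\ge D(\alpha,\alpha)=(\theta+s^2)D(\lambda,\lambda)$, so
$\theta\le0$.

Let $k\ge3$ and $x\in F$. For a signed measure $\alpha$, let $\alpha^x$ be the image of
$\|u|x^\perp\|\,\alpha(\dint u)$ under $u\mapsto(u|x^\perp)/\|u|x^\perp\|$,
$u\neq\pm x$. Since
$\nabla_k(x,u_1,\ldots,u_{k-1})=\nabla_{k-1}(u_1|x^\perp,\ldots,u_{k-1}|x^\perp)$, we
have $D(\delta_x,\alpha_1,\ldots,\alpha_{k-1})=D(\alpha_1^x,\ldots,\alpha_{k-1}^x)$.
Thus, by the induction hypothesis,
\[
\EE[g(\xi_1)g(\xi_2)\mid\xi_3=x]
=\frac{D(\tau^x,\tau^x,\lambda^x[k-3])}{D(\lambda^x[k-1])}
\le\left(\frac{D(\tau^x,\lambda^x[k-2])}{D(\lambda^x[k-1])}\right)^2=(Ag(x))^2\,.
\]
Taking expectations yields $\theta\le\theta^2$. Moreover,
$2(1-\theta)=\EE(g(\xi_1)-g(\xi_2))^2>0$, because $g$ is not constant and
$(\xi_1,\xi_2)$ equals each pair of distinct points of $F$ with positive probability.
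Hence $\theta\le0$.
\end{proof}

The second consequence is that $\cE$ controls the bounded Lipschitz distance.

\begin{lemma}\label{lem:energy}
If $\mu$ and $\nu$ are even measures on $\SS^{n-1}$ of total mass at most $R$, then
\[
d_{BL}(\mu,\nu)^{n+2}\le c\,\cE(\nu-\mu)\,.
\]
\end{lemma}

\begin{proof}
Put $\tau:=\nu-\mu$, let $\|f\|_{BL}\le1$ and suppose that
$d:=|\int f\,\dint\tau|>0$. Since $\tau$ is even, we may replace $f$ by its even part.
Then $|f(u)-f(v)|\le2\nabla_2(u,v)$, as an angle in $[0,\pi/2]$ is at most twice its
sine. For $j\ge1$, consider
\[
b_j:=\int\langle u,v\rangle^{2j}\,\sigma(\dint u)=\prod_{i=0}^{j-1}\frac{2i+1}{2i+n}
\ge c\,j^{-(n-1)/2}\,,\qquad
f_j(v):=\frac1{b_j}\int f(u)\langle u,v\rangle^{2j}\,\sigma(\dint u)\,.
\]
By the Cauchy--Schwarz inequality,
\[
|f_j(v)-f(v)|\le\frac2{b_j}\int\nabla_2(u,v)\langle u,v\rangle^{2j}\,\sigma(\dint u)
\le2\sqrt{1-\frac{b_{j+1}}{b_j}}\le\sqrt{\frac{2n}{j}}\,.
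\]
As $\tau$ has total variation at most $2R$, it follows that
$|\int f_j\,\dint\tau|\ge d/2$ for all $j\ge J:=32nR^2/d^2$, and that $J\ge1$. We have
$\langle f\sigma,f\sigma\rangle_j\le b_j$. So, for $j\ge J$, the Cauchy--Schwarz
inequality for $\langle\,\cdot\,,\,\cdot\,\rangle_j$ gives
\[
\frac{d^2}{4}\le\Big(\int f_j\,\dint\tau\Big)^2
=\frac{\langle f\sigma,\tau\rangle_j^2}{b_j^2}\le\frac{\langle\tau,\tau\rangle_j}{b_j}\,.
\]
Inserting this into \eqref{eq:energy}, we obtain
\[
\cE(\tau)\ge\frac{d^2}4\sum_{j\ge J}w_jb_j\ge c\,d^2\sum_{j\ge J}j^{-(n+2)/2}
\ge c\,d^2J^{-n/2}\ge c\,d^{n+2}\,.\qedhere
\]
\end{proof}

We now combine the two lemmas. Recall the exponent $\beta(m,n)$ from \eqref{eq:beta}.

\begin{proposition}\label{prop:main}
Let $m\in\{1,\ldots,n-1\}$, $\mu,\nu\in\Me$ and $\eps\ge0$. If
\[
|D(\delta_x,\mu[m])-D(\delta_x,\nu[m])|\le\eps\qquad\text{for all }x\in\SS^{n-1},
\]
then $d_{BL}(\mu,\nu)\le c\,\eps^{\beta(m,n)}$.
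\end{proposition}

\begin{proof}
Put $\tau:=\nu-\mu$ and $\lambda_t:=\mu+t\tau\in\Me$ for $t\in[0,1]$. For $1\le k\le n$,
let
\[
p_k(t):=D(\lambda_t[k])\,,\qquad\eta_k:=\max_{t\in[0,1]}|p_k'(t)|\,.
\]
Then $p_k'=kD(\tau,\lambda_t[k-1])$ and, for $k\ge2$,
$p_k''=k(k-1)D(\tau,\tau,\lambda_t[k-2])$. In particular, $\eta_k=O(1)$. On $[0,1]$ we
have $\rho^k\le p_k\le R^k$ by \eqref{eq:bounds}. We also have $p_k''=O(\eta_k)$, since
differentiation is a bounded operator on the polynomials of degree at most $n$.

\medskip
\textit{Step 1: $\eta_{m+1}=O(\eps)$.}
Write $p:=p_{m+1}$ and $\varphi:=p^{1/(m+1)}\in[\rho,R]$. Lemma \ref{lem:quad} says that
$(m+1)pp''\le m(p')^2$, that is, $\varphi$ is concave. Integrating the hypothesis with
respect to $\nu$ and $\mu$ gives
\begin{equation}\label{eq:ends}
|D(\nu,\mu[m])-p(1)|\le R\eps\,,\qquad|D(\mu,\nu[m])-p(0)|\le R\eps\,.
\end{equation}
By concavity, $\varphi(1)\le\varphi(0)+\varphi'(0)=D(\nu,\mu[m])/\varphi(0)^m$, and so
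$\varphi(0)^m\varphi(1)\le\varphi(1)^{m+1}+R\eps$. Together with the same inequality
for $\mu$ and $\nu$ interchanged, this yields
$|\varphi(0)^m-\varphi(1)^m|\le R\eps/\rho$, hence $p(1)-p(0)=O(\eps)$. By
\eqref{eq:ends}, both
\[
p'(0)=(m+1)\big(D(\nu,\mu[m])-p(0)\big)\quad\text{and}\quad
p'(1)=(m+1)\big(p(1)-D(\mu,\nu[m])\big)
\]
are therefore $O(\eps)$. Since $\varphi'=p'/((m+1)\varphi^m)$ is monotone, it follows
that $\varphi'$, and thus $p'$, is $O(\eps)$ on all of $[0,1]$.

\medskip
\textit{Step 2: $\eta_{k-1}^2=O(\eta_k)$ for $2\le k\le n$.}
Fix $t$. By Lemma \ref{lem:quad}, the symmetric bilinear form
\[
Q(\alpha,\alpha'):=D(\alpha,\lambda_t[k-1])\,D(\alpha',\lambda_t[k-1])
-p_k(t)\,D(\alpha,\alpha',\lambda_t[k-2])
\]
is positive semidefinite. We have $Q(\sigma,\sigma)=O(1)$ and, using \eqref{eq:sigma}
for the second identity,
\[
Q(\tau,\tau)=\frac{(p_k')^2}{k^2}-\frac{p_kp_k''}{k(k-1)}=O(\eta_k)\,,\qquad
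Q(\tau,\sigma)=a_k\Big(\frac{p_k'p_{k-1}}{k}-\frac{p_kp_{k-1}'}{k-1}\Big)\,.
\]
The Cauchy--Schwarz inequality gives $Q(\tau,\sigma)=O(\sqrt{\eta_k})$. Since
$p_k\ge\rho^k$ and $\eta_k=O(1)$, we conclude that $p_{k-1}'(t)=O(\sqrt{\eta_k})$.

\medskip
\textit{Step 3.}
Steps 1 and 2 yield $\eta_2=O(\eps^{1/2^{m-1}})$ and $\eta_1^2=O(\eta_2)$. Hence
\[
\cE(\tau)=(p_1')^2-\tfrac12p_2''=O(\eta_2)=O(\eps^{1/2^{m-1}})\,,
\]
and Lemma \ref{lem:energy} completes the proof.
\end{proof}

The stability theorem follows at once.

\begin{theorem}\label{thm:main}
Let $m\in\{1,\ldots,n-1\}$ and $\mu,\nu\in\Me$. Then, with a constant $c=c(n,\rho,R)$,
\[
d_{BL}(\mu,\nu)\le
c\,d_{BL}\big(S_m(Z_\mu,\,\cdot\,),S_m(Z_\nu,\,\cdot\,)\big)^{\beta(m,n)}\,.
\]
\end{theorem}

\begin{proof}
For $x\in\SS^{n-1}$ we have $\||\langle x,\,\cdot\,\rangle|\|_{BL}\le2$. By
\eqref{eq:data}, Proposition \ref{prop:main} therefore applies with
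$\eps=c\,d_{BL}(S_m(Z_\mu,\,\cdot\,),S_m(Z_\nu,\,\cdot\,))$.
\end{proof}

By \eqref{eq:area}, the area measures have total mass $O(1)$. Hence their distance is
bounded, and the estimate also holds with any smaller positive exponent. In particular,
Theorem \ref{thm:main} contains \eqref{eq:intro}. With \eqref{eq:compare} we obtain the
corresponding improvement of \cite[Corollary 3.3]{HTW}.

\begin{corollary}\label{cor:prohorov}
Under the assumptions of Theorem \ref{thm:main},
\[
d_P(\mu,\nu)\le
c\,d_P\big(S_m(Z_\mu,\,\cdot\,),S_m(Z_\nu,\,\cdot\,)\big)^{\beta(m,n)/2}\,.
\]
\end{corollary}

\section{Intersection}\label{sec:int}

Let $r\in\{2,\ldots,n-1\}$, and let $X$ be a weakly stationary hyperplane process of
type $(S_r)$ with intensity $\gamma$ and directional distribution $\QQ$. Each set of $r$
hyperplanes of $X$ with linearly independent normals intersects in an $(n-r)$-flat, and
these flats form the \textit{intersection process} $X_{(r)}$. We denote its intensity by
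$\gamma_{(r)}$ and its directional distribution by $\QQ_{(r)}$. Primes refer to a second
process $X'$. The next result is \cite[Theorem 4.6]{HTW} with larger exponents.

\begin{theorem}\label{thm:int}
Let $r\in\{2,\ldots,n-1\}$, and let $X,X'$ be weakly stationary hyperplane processes of
type $(S_r)$ with $\gamma\QQ,\gamma'\QQ'\in\Me$. Then
\begin{align*}
d_{BL}(\gamma\QQ,\gamma'\QQ')&\le
c\,d_{BL}(\gamma_{(r)}\QQ_{(r)},\gamma'_{(r)}\QQ'_{(r)})^{\beta(r,n)}\,,\\
d_P(\gamma\QQ,\gamma'\QQ')&\le
c\,d_P(\gamma_{(r)}\QQ_{(r)},\gamma'_{(r)}\QQ'_{(r)})^{\beta(r,n)/2}\,.
\end{align*}
\end{theorem}

\begin{proof}
Put $\mu:=\gamma\QQ$. We first compute the intensity measure of $X_{(r)}$, as in
\cite[Theorem 4.4.8]{SW}. Let $u_1,\ldots,u_r$ be linearly independent unit vectors and
$U:=u_1^\perp\cap\ldots\cap u_r^\perp$. The hyperplanes $u_i^\perp+t_iu_i$ meet in
$U+z$, where $z\in U^\perp$ is determined by $t_i=\langle z,u_i\rangle$. The linear map
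$z\mapsto(t_1,\ldots,t_r)$ has Jacobian $\nabla_r(u_1,\ldots,u_r)$. By \eqref{eq:Theta}
and property $(S_r)$, the intensity measure of $X_{(r)}$ is thus
\[
\int_{G(n,n-r)}\int_{U^\perp}\delta_{U+z}\,\dint z\,\mu_{(r)}(\dint U)\,.
\]
So $\gamma_{(r)}\QQ_{(r)}=\mu_{(r)}$, and this measure has total mass at most $R^r$.

If $U'=\vartheta U$ with $\vartheta$ orthogonal, then
$\|x|U'\|=\|(\vartheta^{-1}x)|U\|$ differs from $\|x|U\|$ by at most
$\|\vartheta x-x\|$. Hence, for $x\in\SS^{n-1}$, the function $U\mapsto\|x|U\|$ has
bounded Lipschitz norm at most $2$. By the first identity in \eqref{eq:data},
Proposition \ref{prop:main} applies with
$\eps=2\,r!\,d_{BL}(\gamma_{(r)}\QQ_{(r)},\gamma'_{(r)}\QQ'_{(r)})$. This proves the
first estimate, and the second follows from \eqref{eq:compare}.
\end{proof}

\section{Proximity}\label{sec:prox}

Let $n\ge3$, and let $X$ be a weakly stationary line process of type $(S_2)$ with
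intensity $\gamma$ and directional distribution $\QQ$. Two disjoint, non-parallel lines
are joined by a unique segment orthogonal to both. The segments of length at most one
that arise in this way from $X$ form the \textit{proximity process}. Let $\pi$ be the
mean number of their midpoints per unit volume, and let $\cR$ be the distribution of
their directions, viewed as an even measure on $\SS^{n-1}$. We obtain
\cite[Theorem 5.9]{HTW}, again with larger exponents.

\begin{theorem}\label{thm:prox}
Let $n\ge3$, and let $X,X'$ be weakly stationary line processes of type $(S_2)$ with
$\gamma\QQ,\gamma'\QQ'\in\Me$. Then
\[
d_{BL}(\gamma\QQ,\gamma'\QQ')\le c\,d_{BL}(\pi\cR,\pi'\cR')^{\frac1{2(n+2)}}
\quad\text{and}\quad
d_P(\gamma\QQ,\gamma'\QQ')\le c\,d_P(\pi\cR,\pi'\cR')^{\frac1{4(n+2)}}\,.
\]
\end{theorem}

\begin{proof}
Put $\mu:=\gamma\QQ$. We compute $\pi\cR$ by the change of variables used in
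\cite{Schneider99,HTW}. For linearly independent unit vectors $u_1,u_2$ and
$U:=u_1^\perp\cap u_2^\perp$, consider the lines
\[
\RR u_1+z+y/2\quad\text{and}\quad\RR u_2+z-y/2\,,\qquad(z,y)\in\RR^n\times U\,.
\]
Their common perpendicular has endpoints $z\pm y/2$. The linear map sending $(z,y)$ to
the positions of the two lines in $u_1^\perp\times u_2^\perp$ is the direct sum of two
maps. One is $(z|U,y)\mapsto(z|U+y/2,\,z|U-y/2)$, with Jacobian one. The other projects
$z|U^\perp$ to the normals of $u_1$ and $u_2$ in the plane $U^\perp$ and has Jacobian
$\nabla_2(u_1,u_2)$.

Now let $C=-C$ be a Borel subset of $\SS^{n-1}$. We apply \eqref{eq:Theta} and property
$(S_2)$, integrate $z$ over a set of unit volume and use polar coordinates for $y$. This
gives
\begin{align*}
\pi\cR(C)&=\int_{G(n,n-2)}\int_U\mathbf 1\{0<\|y\|\le1,\ y/\|y\|\in C\}\,\dint y\,
\mu_{(2)}(\dint U)\\
&=\frac1{n-2}\int_{G(n,n-2)}\cH^{n-3}(C\cap U)\,\mu_{(2)}(\dint U)\,.
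\end{align*}
By \eqref{eq:area}, $\pi\cR=\frac{n-1}2\,S_2(Z_\mu,\,\cdot\,)$. The first estimate is
therefore the case $m=2$ of Theorem \ref{thm:main}, and the second follows from
\eqref{eq:compare}.
\end{proof}

\end{document}
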